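\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\bbV}{\mathbb{V}}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\Cg}{Cg}

\begin{document}

\title[An elementary test for difference terms]
{An elementary polynomial-time test for difference terms in idempotent
varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How can one tell quickly whether a finite idempotent algebra generates a
variety with a difference term? DeMeo, Freese and Valeriote used tame
congruence theory to show that polynomial time suffices. We give a short
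proof of their theorem directly from the definition of the commutator,
with a simpler algorithm and a smaller time bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alg B$ be an algebra and $p$ a ternary term. We say that $p$ induces
a \emph{difference term operation} on $\alg B$ if
\begin{equation}\label{eq:diff}
p(a,a,b)=b \qquad\text{and}\qquad p(a,b,b)\mathrel{[\theta,\theta]}a
\end{equation}
for every congruence $\theta$ of $\alg B$ and every $(a,b)\in\theta$. The
bracket is the commutator, whose definition is recalled in
Section~\ref{sec:background}. A term with this property in all members of a
variety is a \emph{difference term} for the variety.

Congruence modular varieties and congruence meet-semidistributive varieties
both have difference terms. A good part of modular commutator theory
survives in the presence of such a term~\cite{Kearnes}, and Kearnes,
Szendrei and Willard~\cite{KSW16} showed that the finite basis theorems for
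these two classes have a common extension to this setting. One would
therefore like to recognize difference terms by machine. For general finite
algebras the problem is EXPTIME-complete (see~\cite{FV,DFV}). For idempotent
algebras, on the other hand, related properties such as congruence
modularity~\cite{FV} and $n$-permutability~\cite{VW} can be tested
efficiently. This leads to the following question.

\begin{prob}\label{prob:main}
Given the operation tables of a finite idempotent algebra $\alg A$, can the
existence of a difference term for the variety $\bbV(\alg A)$ be decided in
polynomial time?
\end{prob}

DeMeo, Freese and Valeriote showed that it can. Write $n$ for the number of
elements of $\alg A$, $m$ for the total number of entries in its operation
tables, and $r$ for the largest arity of a basic operation.

\begin{theorem}[{\cite[Section~4]{DFV}}]\label{thm:DFV}
For a finite idempotent algebra $\alg A$, the existence of a difference term
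for $\bbV(\alg A)$ is decidable in time $O(rn^4m^4+n^{14})$.
\end{theorem}

Their proof rests on tame congruence theory~\cite{HM}. By a theorem of
Kearnes~\cite{Kearnes}, one has to exclude type~$\mathbf 1$, and
type~$\mathbf 2$ minimal sets with nonempty tails. They adapt the analysis
in~\cite{FV} to locate such a tail in a $3$-generated subalgebra of
$\alg A^2$, and detect it through the connection between tails and pentagons
found by Kearnes and Kiss~\cite{KK99}. In \cite[Section~5]{DFV} they deduce
that $\bbV(\alg A)$ has a difference term exactly when all $3$-generated
subalgebras of $\alg A^2$ have difference term operations. This gives a
second algorithm, with stated bound $O(rn^{10}m^2+n^{13})$, whose
correctness depends on the same analysis of tails.

Here we prove both Theorem~\ref{thm:DFV} and the characterization just
mentioned without tame congruence theory, and we lower the bound to
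$O(rn^4m^2)$; see Theorems~\ref{thm:char} and~\ref{thm:time}. The statements
about tails are bypassed, not reproved. Beyond textbook universal algebra,
all that we quote is the cost of generating a subalgebra or a principal
congruence.

The idea is to consider all terms satisfying $p(x,x,z)\approx z$ at once. On
a finite abelian algebra they yield a permutation group, whose orbits form a
congruence with abelian quotient. If there is no difference term, this
produces a nontrivial abelian algebra on which every one of these terms is
the third projection. Idempotence then moves the obstruction to a quotient
of a $2$-generated subalgebra of $\alg A$, where a local test finds it.

The orbit argument, Lemmas~\ref{lem:orbits} and~\ref{lem:obstruction}, is the
step that we contribute. Its permutations are twins of the identity map, and
twin polynomials and the groups they form are established tools; see
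\cite{Kiss,KK03}. The other ingredients are known, and we include their
short proofs. Proposition~\ref{prop:HS} is an argument going back to Bulatov
and Jeavons~\cite{BJ}. Our local test is a modification of the one used in
\cite[Section~5]{DFV} for a single algebra, which follows the method of
Horowitz~\cite{Horowitz} and of Valeriote and Willard~\cite{VW}. The
composition of terms in Lemma~\ref{lem:local} is the one used in
\cite{DFV,KOVZ}. That difference terms can be recognized in the free algebra
on two generators is well known (cf.~\cite{Kearnes,KSW17}), and the plan of
combining this with local terms appears in an abstract of
DeMeo~\cite{DeMeo}.

\section{Background and notation}\label{sec:background}

An algebra is \emph{idempotent} if each basic operation, and hence each term
operation, satisfies $f(x,\dots,x)\approx x$. In such an algebra every
congruence class is a subuniverse. We use the same symbol for a term and for
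the operations it induces. Generated subalgebras and congruences are denoted
by $\Sg$ and $\Cg$, and the least and greatest congruences of $\alg B$ by
$0_B$ and $1_B$. An algebra is \emph{nontrivial} if it has more than one
element.

For congruences $\alpha,\beta,\delta$ of $\alg B$, we write
$C(\alpha,\beta;\delta)$ if
\begin{equation}\label{eq:TC}
t(\bar u,\bar c)\mathrel{\delta}t(\bar u,\bar d)
\quad\Longrightarrow\quad
t(\bar v,\bar c)\mathrel{\delta}t(\bar v,\bar d)
\end{equation}
for all terms $t$ and all tuples with $u_i\mathrel\alpha v_i$ and
$c_j\mathrel\beta d_j$ for all $i,j$. The \emph{commutator} $[\alpha,\beta]$
is the least $\delta$ with $C(\alpha,\beta;\delta)$. The algebra $\alg B$ is
\emph{abelian} if $C(1_B,1_B;0_B)$. Thus, in an abelian algebra, an equality
between two values of one term remains true when arguments common to the two
sides are changed simultaneously. We call this the \emph{term condition},
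and underline the arguments to be changed.

Put $\delta_{\alg B}:=[1_B,1_B]$. A quotient $\alg B/\delta$ is abelian if
and only if $C(1_B,1_B;\delta)$, and subalgebras of abelian algebras are
abelian. Hence $\alg B/\delta_{\alg B}$ is abelian, and
\begin{equation}\label{eq:universal}
\delta_{\alg B}\le\ker g
\quad\text{for every homomorphism $g$ from $\alg B$ to an abelian algebra.}
\end{equation}

The following fact lets us return from the variety to its generator.

\begin{proposition}[{cf.~\cite{BJ} and \cite[Lemma~4.2]{Zhuk}}]\label{prop:HS}
Let $\alg A$ be a finite idempotent algebra and let $\alg N\in\bbV(\alg A)$
be nontrivial. Then there are $a,b\in A$ and a homomorphism
$g\colon\Sg^{\alg A}(a,b)\to\alg N$ with $g(a)\ne g(b)$.
\end{proposition}

\begin{proof}
The free algebra $\alg F$ of $\bbV(\alg A)$ on two generators is a subalgebra
of a finite power of $\alg A$, and it has a nonconstant homomorphism $h$ to
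$\alg N$. Choose $u,v\in F$ with $h(u)\ne h(v)$ so that
$\alg D:=\Sg^{\alg F}(u,v)$ has least possible size. Then $h$ is constant on
each proper subuniverse of $\alg D$. Take a coordinate projection
$\pi\colon\alg D\to\alg A$ for which $a:=\pi(u)$ and $b:=\pi(v)$ differ. The
classes of $\ker\pi$ are proper subuniverses of $\alg D$. So
$h|_D=g\circ\pi$ for a homomorphism $g$ defined on
$\pi(\alg D)=\Sg^{\alg A}(a,b)$, and $g(a)=h(u)\ne h(v)=g(b)$.
\end{proof}

\section{The characterization}\label{sec:char}

In this section $\alg A$ is a finite idempotent algebra and
$\sV=\bbV(\alg A)$. Let $P$ be the set of ternary terms $p$ such that
\[
p(x,x,z)\approx z
\]
holds in $\alg A$, and therefore in $\sV$. For $a,b\in A$ put
$\delta_{ab}:=\delta_{\alg B}$, where $\alg B=\Sg^{\alg A}(a,b)$. We stress
that this commutator is computed in the subalgebra $\alg B$. A \emph{local
term} for $(a,b,c,d)\in A^4$ is a ternary term $t$ with
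\begin{equation}\label{eq:local}
t(a,b,b)\mathrel{\delta_{ab}}a \qquad\text{and}\qquad t(c,c,d)=d.
\end{equation}

The first lemma turns the second condition in~\eqref{eq:local} into an
identity.

\begin{lemma}[{cf.~\cite[Section~5]{DFV} and \cite[Section~4]{KOVZ}}]
\label{lem:local}
If every quadruple in $A^4$ has a local term, then for all $a,b\in A$ there
is $p\in P$ with $p(a,b,b)\mathrel{\delta_{ab}}a$.
\end{lemma}

\begin{proof}
Among the ternary terms $p$ with $p(a,b,b)\mathrel{\delta_{ab}}a$, which
include the first projection, choose one for which
\[
E(p):=\{(c,d)\in A^2 : p(c,c,d)=d\}
\]
is largest. Suppose that some $(c,d)\in A^2$ is not in $E(p)$. Put
$c':=p(c,c,d)$, let $t$ be a local term for $(a,b,c',d)$, and define
\[
q(x,y,z):=t\bigl(p(x,y,z),\,p(y,y,z),\,z\bigr).
\]
Then
\[
q(a,b,b)=t\bigl(p(a,b,b),b,b\bigr)\mathrel{\delta_{ab}}t(a,b,b)
\mathrel{\delta_{ab}}a .
\]
Moreover $E(p)\subseteq E(q)$ because $t$ is idempotent, and
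$q(c,c,d)=t(c',c',d)=d$. This contradicts the choice of $p$. So $E(p)=A^2$,
that is, $p\in P$.
\end{proof}

The next lemma is the main step. It consists of three applications of the
term condition.

\begin{lemma}\label{lem:orbits}
Let $\alg M\in\sV$ be a finite abelian algebra generated by elements $a$ and
$b$. For $u,v\in M$ define
\[
u\sim v \quad\Longleftrightarrow\quad p(a,b,u)=v\ \text{ for some } p\in P.
\]
Then $\sim$ is a congruence, $\alg M/{\sim}$ is abelian, and $\alg M/{\sim}$
satisfies $p(x,y,z)\approx z$ for every $p\in P$.
\end{lemma}

\begin{proof}
\emph{The relation is an equivalence.} The set $P$ contains the third
projection, and it contains $p(x,y,q(x,y,z))$ whenever $p,q\in P$. So the
maps $u\mapsto p(a,b,u)$, for $p\in P$, form a monoid. Each of them is
injective: if $p(a,\underline b,u)=p(a,\underline b,v)$, then the term
condition gives $u=p(a,a,u)=p(a,a,v)=v$. As $M$ is finite, the monoid is a
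group of permutations, and $\sim$ is its orbit relation.

\emph{It is a congruence.} Let $f$ be a $k$-ary basic operation, and suppose
that $p_i(a,b,u_i)=v_i$ with $p_i\in P$ for $1\le i\le k$. Put
$w:=f(u_1,\dots,u_k)$. By idempotence, the ternary term
$q:=f(p_1,\dots,p_k)$ lies in $P$. We have
\[
f\bigl(p_1(a,\underline a,w),\dots,p_k(a,\underline a,w)\bigr)
=f\bigl(p_1(a,\underline a,u_1),\dots,p_k(a,\underline a,u_k)\bigr),
\]
since both sides equal $w$. Changing the underlined argument to $b$ gives
$q(a,b,w)=f(v_1,\dots,v_k)$. Thus $f(u_1,\dots,u_k)\sim f(v_1,\dots,v_k)$.

\emph{The quotient is abelian.} Suppose that
$t(\bar u,\bar c)\sim t(\bar u,\bar d)$. For some $p\in P$ we then have
\[
p\bigl(a,b,t(\underline{\bar u},\bar c)\bigr)=t(\bar u,\bar d)
=p\bigl(a,a,t(\underline{\bar u},\bar d)\bigr).
\]
The two outer expressions are values of one term, so we may change $\bar u$
to any tuple $\bar v$. This gives
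$p(a,b,t(\bar v,\bar c))=p(a,a,t(\bar v,\bar d))=t(\bar v,\bar d)$, and hence
$t(\bar v,\bar c)\sim t(\bar v,\bar d)$.

Finally, let $p\in P$ and $u,v,w\in M$. Write $u=s_1(a,b)$ and $v=s_2(a,b)$
with binary terms $s_1,s_2$. By idempotence, $p(s_1(x,y),s_2(x,y),z)$ lies in
$P$, and it witnesses $w\sim p(u,v,w)$.
\end{proof}

\begin{lemma}\label{lem:obstruction}
If $\sV$ has no difference term, then it contains a nontrivial abelian
algebra satisfying $p(x,y,z)\approx z$ for every $p\in P$.
\end{lemma}

\begin{proof}
Let $\alg F$ be the free algebra of $\sV$ on $x$ and $y$, which is finite.
Apply Lemma~\ref{lem:orbits} to $\alg M:=\alg F/\delta_{\alg F}$, taking for
$a$ and $b$ the images of $x$ and $y$. If $a\not\sim b$, then
$\alg M/{\sim}$ is the required algebra. Otherwise $p(a,b,b)=a$ for some
$p\in P$, that is,
\[
p(x,y,y)\mathrel{\delta_{\alg F}}x.
\]
We show that $p$ is then a difference term, contrary to the hypothesis.

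Let $\theta$ be a congruence of some $\alg B\in\sV$, and let
$(c,d)\in\theta$. Since $p\in P$, we have $p(c,c,d)=d$. Let
$h\colon\alg F\to\alg B$ send $x$ to $c$ and $y$ to $d$. The $\theta$-class
of $c$ is a subuniverse, so it contains $h(F)$. Therefore
$C(\theta,\theta;[\theta,\theta])$ implies $C(1_F,1_F;\gamma)$, where
$\gamma:=h^{-1}([\theta,\theta])$. Hence $\delta_{\alg F}\le\gamma$, and so
$p(c,d,d)\mathrel{[\theta,\theta]}c$.
\end{proof}

In the next theorem, the equivalence of (1) and (2) is the result of
\cite[Section~5]{DFV} mentioned in the introduction. Condition (3) is the one
we shall test.

\begin{theorem}\label{thm:char}
For a finite idempotent algebra $\alg A$, the following are equivalent.
\begin{enumerate}
\item $\bbV(\alg A)$ has a difference term.
\item Every subalgebra of $\alg A^2$ generated by at most three elements has
a difference term operation.
\item For all $a,b,c,d\in A$, the subalgebra of $\alg A^2$ generated by
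$(a,c)$, $(b,c)$ and $(b,d)$ contains a pair $(a',d)$ with
$a'\mathrel{\delta_{ab}}a$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (1) implies (2) is immediate. Observe that (3) says precisely that every
quadruple has a local term.

Assume (2). Let $\alg C\le\alg A^2$ be generated by $u:=(a,c)$, $v:=(b,c)$
and $w:=(b,d)$, and let $t$ induce a difference term operation on $\alg C$.
Taking $\theta=1_C$ in~\eqref{eq:diff}, we get $t(v,v,w)=w$ and
$t(u,v,v)\mathrel{\delta_{\alg C}}u$. The first relation gives $t(c,c,d)=d$.
The second gives $t(a,b,b)\mathrel{\delta_{ab}}a$, by~\eqref{eq:universal}
applied to the homomorphism $\alg C\to\Sg^{\alg A}(a,b)/\delta_{ab}$ induced
by the first projection. So (3) holds.

Assume (3), and suppose that (1) fails. Let $\alg N$ be the abelian algebra
given by Lemma~\ref{lem:obstruction}. By Proposition~\ref{prop:HS} there are
$a,b\in A$ and a homomorphism $g\colon\Sg^{\alg A}(a,b)\to\alg N$ with
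$g(a)\ne g(b)$. By Lemma~\ref{lem:local} there is $p\in P$ with
$p(a,b,b)\mathrel{\delta_{ab}}a$. Now $\delta_{ab}\le\ker g$
by~\eqref{eq:universal}, and $p$ is the third projection on $\alg N$. Thus
\[
g(a)=g\bigl(p(a,b,b)\bigr)=p\bigl(g(a),g(b),g(b)\bigr)=g(b),
\]
a contradiction.
\end{proof}

\begin{example}
In \cite[Section~3]{DFV} there is an idempotent groupoid $\alg A$ on
$\{0,1,2,3\}$ that has a difference term operation although $\bbV(\alg A)$
has no difference term. Condition (3) shows the latter by hand. The set
$\{0,1,2\}$ is a subuniverse on which $x\cdot y=2x+2y \pmod 3$. This
subalgebra is abelian, so $\delta_{ab}$ is equality for $(a,b)=(1,0)$. Also
$0\cdot3=3\cdot0=3$. Consequently
\[
\{(0,3),\,(1,3),\,(2,3),\,(0,0)\}
\]
is a subuniverse of $\alg A^2$. It omits $(1,0)$, so (3) fails for
$(a,b,c,d)=(1,0,3,0)$.
\end{example}

\section{The algorithm and its running time}\label{sec:algorithm}

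For a finite algebra $\alg B$ with finitely many basic operations, let
$\|\alg B\|$ be the sum of $|B|^{\operatorname{arity}(f)}$ over its basic
operations $f$. As in the introduction, $n=|A|$, $m=\|\alg A\|$, and $r$ is
the largest arity. Note that $\|\alg A^2\|\le m^2$, and that the tables of
$\alg A^2$ can be written down in time $O(rm^2)$.

If the idempotent algebra $\alg A$ has no basic operation of arity at least
two, then all its term operations are projections. It is then abelian, and
$\bbV(\alg A)$ has a difference term exactly when $n=1$. We therefore assume
that $r\ge2$, so that $n^2\le m$. We use the standard closure algorithms, at
the following cost.

\begin{proposition}[{\cite[Proposition~6.1]{FV}}]\label{prop:closure}
In a finite algebra $\alg B$ with largest arity $r$, the subuniverse
generated by a given subset and the congruence generated by a given pair can
each be computed in time $O(r\|\alg B\|)$.
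\end{proposition}

It remains to compute $\delta_{ab}$. We use a congruence on the square that
is familiar from commutator theory~\cite{FM}, and an iteration similar to
Willard's procedure described in \cite[Section~4]{DFV}.

\begin{lemma}\label{lem:delta}
For elements $a,b$ of a finite idempotent algebra $\alg A$, the congruence
$\delta_{ab}$ can be computed in time $O(rm^2)$.
\end{lemma}

\begin{proof}
Let $\alg B:=\Sg^{\alg A}(a,b)$ and
$\Delta:=\Cg^{\alg B^2}\bigl((a,a),(b,b)\bigr)$. Both can be computed in time
$O(rm^2)$ by Proposition~\ref{prop:closure}. Let $R$ be the binary relation
on $B^2$ consisting of all pairs
\[
\Bigl(\bigl(t(\bar u,\bar c),\,t(\bar u,\bar d)\bigr),\
      \bigl(t(\bar v,\bar c),\,t(\bar v,\bar d)\bigr)\Bigr),
\]
where $t$ is a term and the tuples are taken from $B$. This relation is
reflexive, symmetric and compatible, and it relates $(a,a)$ to $(b,b)$. So
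its transitive closure is a congruence containing $\Delta$. Conversely, the
$\Delta$-class of $(a,a)$ is a subuniverse containing $(b,b)$, so it contains
the whole diagonal of $B^2$. Thus $(u_i,u_i)\mathrel\Delta(v_i,v_i)$ for all
$i$, and applying $t$ in $\alg B^2$ gives $R\subseteq\Delta$. Hence $\Delta$
is the transitive closure of $R$.

By~\eqref{eq:TC}, a congruence $\delta$ of $\alg B$ therefore satisfies
$C(1_B,1_B;\delta)$ if and only if, as a subset of $B^2$, it is a union of
$\Delta$-classes. The least such congruence is $\delta_{ab}$. To find it,
start with $\delta:=0_B$. While some $\Delta$-class meets $\delta$ and
contains a pair $(u,v)\notin\delta$, replace $\delta$ by
$\delta\vee\Cg^{\alg B}(u,v)$. The inclusion $\delta\le\delta_{ab}$ is
preserved, and on termination $\delta$ is a union of $\Delta$-classes, so it
equals $\delta_{ab}$. Each replacement lowers the number of $\delta$-classes.
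So there are at most $n$ rounds, each taking time $O(n^2+rm)$, and their
total is within $O(rm^2)$.
\end{proof}

\begin{theorem}\label{thm:time}
For a finite idempotent algebra $\alg A$, the existence of a difference term
for $\bbV(\alg A)$ is decidable in time $O(rn^4m^2)$.
\end{theorem}

\begin{proof}
Compute $\delta_{ab}$ for each of the $n^2$ pairs $(a,b)$. Then, for each of
the $n^4$ quadruples $(a,b,c,d)$, generate
$\Sg^{\alg A^2}\bigl((a,c),(b,c),(b,d)\bigr)$ and look in it for a pair
$(a',d)$ with $a'\mathrel{\delta_{ab}}a$. By Theorem~\ref{thm:char}, a
difference term exists if and only if such a pair is found every time. By
Lemma~\ref{lem:delta} and Proposition~\ref{prop:closure}, each pair and each
quadruple is handled in time $O(rm^2)$.
\end{proof}

In particular Theorem~\ref{thm:DFV} holds, and Problem~\ref{prob:main} has a
positive answer.

\end{document}
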